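\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\mathsf{Lip}}
\newcommand{\KD}{\mathsf{KD}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\ttb}{\mathtt{b}}
\newcommand{\ttc}{\mathtt{c}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Existence of Coarse Ricci Curvature on Hypergraphs]
{A Short Proof of the Existence of Coarse Ricci Curvature on Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ikeda, Kitabeppu, Takai and Uehara defined a coarse Ricci curvature on finite
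hypergraphs as a limit involving the resolvent of a nonlinear Laplacian. They
showed that the limit exists by linear programming over an ordered field of
rational functions. We give a short elementary proof of their theorem, in which
an optimal potential is interpolated with a limit of optimal potentials. The
same proof works for non-negative normalized submodular transformations,
including directed hypergraphs. We also show by an example with four vertices
that the limit-free formula conjectured for this curvature is false.
\end{abstract}

\maketitle

\section{Introduction}

On a Riemannian manifold, a lower bound of the Ricci curvature can be read off
from the cost of transporting one small ball to another \cite{vRS}. Ollivier
\cite{Ol} turned this into a definition of curvature for metric spaces with a
random walk. On graphs, Lin-Lu-Yau \cite{LLY} considered the curvature of the
walk which moves with probability $\lambda$, divided it by $\lambda$, and let
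$\lambda\downarrow0$. The quotient is monotone, because the numerator is concave
in $\lambda$ and vanishes at $0$. Random walks on hypergraphs behave in the same
way; see \cite{Xia} for recent results.

Ikeda-Kitabeppu-Takai-Uehara \cite{IKTU} replaced the random walk by the
resolvent $J_\lambda$ of the hypergraph Laplacian \cite{Lo,Yo}, which is
nonlinear and multi-valued. From $J_\lambda$ they built a distance $\KD_\lambda$
on the vertices, and they defined the curvature by
\[
 \kappa(x,y)=\lim_{\lambda\downarrow0}\frac1\lambda
 \left(1-\frac{\KD_\lambda(x,y)}{d(x,y)}\right).
\]
Lower bounds of $\kappa$ lead to estimates of eigenvalues, of the heat flow and
of the diameter \cite{IKTU}, and to a maximal diameter theorem \cite{KM}. The
main theorem of \cite{IKTU} says that the above limit exists. Its proof divides
$\R^V$ into cones according to the order of the coordinates, constructs a matrix
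for the resolvent on the image of each cone by inductively contracting the
hypergraph, and shows that these images are polyhedral. It then applies the
Farkas-Minkowski-Weyl theorem and the simplex method over an ordered field of
rational functions, and specializes the solutions to small real $\lambda$. We
know of no other proof in the literature.

In this paper we prove that theorem (Theorem~\ref{thm:main}) directly. We take a
sequence $\lambda_n\to0$ realizing the lower limit, along which optimal
potentials $f_n$ converge to some $f$. The point is that $(1-t)f+tf_n$ is a good
test function at the parameter $t\lambda_n$, for every $t\in(0,1]$. Thus the
quotient at the single parameter $\lambda_n$ bounds the quotients at all smaller
parameters, up to an error which vanishes as $n\to\infty$. Comparing $t\lambda$
with $\lambda$ by a convex combination is in the spirit of \cite{LLY}, although
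our inequality goes in the opposite direction. Apart from compactness, we use
two standard facts: resolvents are non-expansive, and a small perturbation of a
linear functional creates no new maximizers on a polytope. Both are proved
below, and only definitions are taken from \cite{IKTU}.

One might try instead to exchange the limit with the supremum defining
$\KD_\lambda$. This suggests a limit-free formula, which is a theorem of
M\"unch-Wojciechowski \cite{MW} for graphs. For hypergraphs it was conjectured
in \cite{IKTU} and studied by Akamatsu \cite{Ak}. We show that it fails
(Example~\ref{ex:counter}).

Section~\ref{sec:prelim} contains the definitions and the statement of the
theorem, and Section~\ref{sec:existence} contains the proof. The remaining
sections are complements which the proof does not use. Section~\ref{sec:example}
gives the counterexample, and Section~\ref{sec:general} treats submodular
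transformations, for which the existence of the limit was left open in
\cite{IKTU}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hypergraph}

Let $H=(V,E,w)$ be a weighted hypergraph: $V$ is a finite set with at least two
elements, $E$ is a family of nonempty subsets of $V$, and $w_e>0$ for $e\in E$.
Two vertices are adjacent if some $e\in E$ contains both. We assume that $H$ is
connected, and write $d(x,y)$ for the least number of steps between adjacent
vertices needed to go from $x$ to $y$. Put $d_x:=\sum_{e\ni x}w_e>0$ and
$D:=\mathrm{diag}(d_x)$. The space $\R^V$ carries the inner product
\[
 \la f,g\ra:=\sum_{x\in V}\frac{f(x)g(x)}{d_x}
\]
and the associated norm $\|\cdot\|$. Operator norms are denoted by the same
symbol. We write $\delta_x$ for the indicator function of $x$ and $\mathbf 1$
for the constant function one.

\subsection{Laplacian and its resolvent}

For $e\in E$ and $f\in\R^V$, set
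\[
 B_e:=\mathrm{Conv}\{\delta_x-\delta_y\;;\;x,y\in e\},\qquad
 q_e(f):=\max_{\ttc\in B_e}\la\ttc,f\ra .
\]
Since $0\in B_e$, we have $q_e\ge0$. Let $B:=\prod_{e\in E}B_e$ and
\[
 B(f):=\{\ttb\in B\;;\;\la\ttb_e,f\ra=q_e(f)\text{ for all }e\in E\}.
\]
Each $\ttb\in B$ defines a linear operator
\[
 \calL_\ttb f:=\sum_{e\in E}w_e\la\ttb_e,f\ra\,\ttb_e ,
\]
and $M:=\max_{\ttb\in B}\|\calL_\ttb\|$ is finite because $B$ is compact. The
\emph{normalized Laplacian} of $H$ is the multi-valued operator
\[
 \calL f:=\{\calL_\ttb f\;;\;\ttb\in B(f)\}.
\]
It is the subdifferential, with respect to $\la\cdot,\cdot\ra$, of the convex
function $\calE:=\frac12\sum_ew_eq_e^2$. This is immediate from the usual rules
for finite convex functions \cite[Chapter~D]{HL}: $\partial$ is additive,
$\partial(q^2/2)=q\,\partial q$ when $q\ge0$, and $\partial q_e(f)$ is the set
of maximizers of $\la\cdot,f\ra$ on $B_e$.

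The following properties of the resolvent $J_\lambda:=(I+\lambda\calL)^{-1}$ are
classical \cite{Mo}.

\begin{lem}\label{lem:resolvent}
Let $\lambda>0$. Then $J_\lambda$ is a single-valued non-expansive map defined
on all of $\R^V$. In particular, for $f,g\in\R^V$ and $\ttb\in B(g)$,
\begin{equation}\label{eq:residual}
 \|J_\lambda f-g\|\le\|f-g-\lambda\calL_\ttb g\|.
\end{equation}
\end{lem}

\begin{proof}
The coercive convex function $g\mapsto\frac12\|g-f\|^2+\lambda\calE(g)$ has a
minimizer, which satisfies $f\in g+\lambda\calL g$. Suppose that
$f_i=g_i+\lambda p_i$ with $p_i\in\calL g_i$ for $i=1,2$. Adding the two
subgradient inequalities gives $\la p_1-p_2,g_1-g_2\ra\ge0$. Hence
$\|g_1-g_2\|^2\le\la f_1-f_2,g_1-g_2\ra$, and so $\|g_1-g_2\|\le\|f_1-f_2\|$.
This proves the first assertion. The second follows from
$g=J_\lambda(g+\lambda\calL_\ttb g)$.
\end{proof}

\subsection{Coarse Ricci curvature on hypergraphs}

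Let $\Lip_w^1(V)$ be the set of $f\in\R^V$ such that
$\la f,\delta_u-\delta_v\ra\le d(u,v)$ for all $u,v\in V$.

\begin{defn}[{\cite[Section~3]{IKTU}}]\label{def:curvature}
For $\lambda>0$ and distinct $x,y\in V$, the \emph{nonlinear Kantorovich
difference} and the \emph{$\lambda$-coarse Ricci curvature} are
\[
 \KD_\lambda(x,y):=\sup_{f\in\Lip_w^1(V)}\la J_\lambda f,\delta_x-\delta_y\ra,
 \qquad
 \kappa_\lambda(x,y):=1-\frac{\KD_\lambda(x,y)}{d(x,y)}.
\]
The \emph{lower} and \emph{upper coarse Ricci curvatures} are
\[
 \underline\kappa(x,y):=\liminf_{\lambda\downarrow0}\frac{\kappa_\lambda(x,y)}{\lambda},
 \qquad
 \overline\kappa(x,y):=\limsup_{\lambda\downarrow0}\frac{\kappa_\lambda(x,y)}{\lambda}.
\]
\end{defn}

\begin{thm}[{Existence of the curvature, \cite[Theorems~3.13 and~7.1]{IKTU}}]
\label{thm:main}
Let $H$ be a finite connected weighted hypergraph and let $x,y\in V$ be
distinct. Then $\underline\kappa(x,y)$ and $\overline\kappa(x,y)$ are finite and
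equal.
\end{thm}

The common value is the \emph{coarse Ricci curvature} $\kappa(x,y)$.

\section{Existence of the coarse Ricci curvature}\label{sec:existence}

The fact that each $B_e$ is a polytope enters only through the next lemma.

\begin{lem}\label{lem:face}
Every $f\in\R^V$ has a neighborhood $U$ such that
$B(g)\subset B((1-t)f+tg)$ for all $g\in U$ and $t\in[0,1]$.
\end{lem}

\begin{proof}
There are finitely many pairs $(e,\ttc)$ in which $\ttc$ is an extreme point of
$B_e$ with $\la\ttc,f\ra<q_e(f)$. Choose $U$ so that these strict inequalities
persist when $f$ is replaced by any $g\in U$. Let $g\in U$ and $\ttb\in B(g)$.
Then $\ttb_e$ is a convex combination of extreme points of $B_e$ maximizing
$\la\cdot,g\ra$, and by the choice of $U$ they also maximize $\la\cdot,f\ra$.
Thus $\ttb_e$ maximizes both functionals, and hence each of their convex
combinations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
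We drop $(x,y)$ from the notation and put
\[
 \ell(f):=\frac{\la f,\delta_x-\delta_y\ra}{d(x,y)},\qquad
 K:=\{f\in\Lip_w^1(V)\;;\;f(y)=0\}.
\]
The set $K$ is compact and convex, and $\max_K\ell=1$, the maximum being
attained by $z\mapsto d_z\,d(z,y)$.

\smallskip\noindent\underline{Step 1} (Finiteness).
The vector $D\mathbf 1$ is orthogonal to every $B_e$, so
$J_\lambda(f+sD\mathbf 1)=J_\lambda f+sD\mathbf 1$ for $s\in\R$. Adding
$sD\mathbf 1$ also preserves $\ell$ and $\Lip_w^1(V)$. We may therefore require
$f(y)=0$ in the definition of $\KD_\lambda$, and the continuity of $J_\lambda$
gives
\begin{equation}\label{eq:max}
 \kappa_\lambda=1-\max_{f\in K}\ell(J_\lambda f).
\end{equation}
By \eqref{eq:residual} with $g=f$,
\begin{equation}\label{eq:close}
 \|J_\lambda f-f\|\le\lambda M\|f\|.
\end{equation}
Hence $|\kappa_\lambda|\le\lambda M\|\ell\|\max_{f\in K}\|f\|$, and
$\underline\kappa$ and $\overline\kappa$ are finite.

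\smallskip\noindent\underline{Step 2} (A limit of potentials).
Take $\lambda_n\downarrow0$ with
$\kappa_{\lambda_n}/\lambda_n\to\underline\kappa$. Let $f_n\in K$ attain the
maximum in \eqref{eq:max} for $\lambda=\lambda_n$, and set
$g_n:=J_{\lambda_n}f_n$. Passing to a subsequence, we may assume that
$f_n\to f\in K$. Then $g_n\to f$ by \eqref{eq:close}. Since
$\ell(g_n)=1-\kappa_{\lambda_n}\to1$, we have $\ell(f)=1$.

\smallskip\noindent\underline{Step 3} (Interpolation).
Fix $n$ so large that $g_n$ lies in the neighborhood of $f$ given by
Lemma~\ref{lem:face}. By the definition of the resolvent,
$f_n-g_n=\lambda_n\calL_\ttb g_n$ for some $\ttb\in B(g_n)$. For $t\in(0,1]$,
put
\[
 f^t:=(1-t)f+tf_n\in K,\qquad g^t:=(1-t)f+tg_n .
\]
Then $f^t-g^t=t\lambda_n\calL_\ttb g_n$, and $\ttb\in B(g^t)$ by
Lemma~\ref{lem:face}. So \eqref{eq:residual} yields
\[
 \|J_{t\lambda_n}f^t-g^t\|\le t\lambda_n\|\calL_\ttb(g_n-g^t)\|
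 \le t\lambda_nM\|g_n-f\|.
\]
Testing \eqref{eq:max} with $f^t$ and using
$1-\ell(g^t)=t\kappa_{\lambda_n}$, we obtain
\[
 \frac{\kappa_{t\lambda_n}}{t\lambda_n}
 \le\frac{1-\ell(J_{t\lambda_n}f^t)}{t\lambda_n}
 \le\frac{\kappa_{\lambda_n}}{\lambda_n}+M\|\ell\|\,\|g_n-f\|.
\]
The right-hand side does not depend on $t$, and $t\lambda_n$ runs over the whole
interval $(0,\lambda_n]$. Therefore the right-hand side is an upper bound for
$\overline\kappa$. It tends to $\underline\kappa$ as $n\to\infty$, which proves
$\overline\kappa\le\underline\kappa$.
\end{proof}

\section{Example}\label{sec:example}

Let $\calL^0f$ denote the element of least norm in $\calL f$. Conjecture~6.3 of
\cite{IKTU} asserts that $\kappa(x,y)$ equals
\[
 \mathcal C(x,y):=\inf\{\ell(\calL^0f)\;;\;f\in K,\ \ell(f)=1\},
\]
with $\ell$ and $K$ as in Section~\ref{sec:existence}. (The normalization
$f(y)=0$ does not affect the infimum.) The inequality $\kappa\le\mathcal C$ is
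known \cite{IKTU,Ak}. It can be strict, so Theorem~\ref{thm:main} cannot be
proved by identifying the limit with $\mathcal C$.

\begin{example}\label{ex:counter}
Let $V=\{x,y,u,v\}$, and let the hyperedges be $xy$, $xu$, $xyu$, $yuv$ with
weights $6,2,1,1$ respectively. We list coordinates in the order $x,y,u,v$. The
degrees are $(9,8,4,1)$, and all pairs except $\{x,v\}$ are adjacent. We claim
that
\[
 \kappa(x,y)\le\frac{37}{24}<\frac{14}{9}=\mathcal C(x,y).
\]

For the first inequality, define $g$ by $D^{-1}g=(1,0,1,0)$ and $\ttb\in B(g)$
by
\[
 \ttb_{xy}=\delta_x-\delta_y,\quad \ttb_{xu}=0,\quad
 \ttb_{xyu}=\delta_u-\delta_y,\quad \ttb_{yuv}=\delta_u-\delta_v .
\]
Then $\calL_\ttb g=(6,-7,2,-1)$, and $h:=g+\lambda\calL_\ttb g$ satisfies
\[
 D^{-1}h=\left(1+\tfrac23\lambda,\ -\tfrac78\lambda,\
 1+\tfrac12\lambda,\ -\lambda\right).
\]
The largest difference of $D^{-1}h$ between adjacent vertices is
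$s:=1+\frac{37}{24}\lambda$. Thus $h/s\in\Lip_w^1(V)$. Since $\ttb\in B(g/s)$,
we have $J_\lambda(h/s)=g/s$. It follows that $\KD_\lambda(x,y)\ge1/s$, and
hence $\kappa(x,y)\le37/24$.

To compute $\mathcal C(x,y)$, let $f\in K$ with $\ell(f)=1$. This means that
$D^{-1}f=(1,0,\alpha,\beta)$ with $0\le\alpha\le1$ and $\alpha-1\le\beta\le1$.
Put $p:=\calL^0f$, so that $\ell(p)=p(x)/9-p(y)/8$. There are four cases.

\smallskip\noindent\underline{(1) $\alpha=0$.}
The vertex $x$ is the only maximum point of $D^{-1}f$ in each hyperedge
containing it, so $p(x)=9$. The hyperedges $xy$, $xyu$, $yuv$ contribute at most
$-6$, $0$, $1$ to $p(y)$. Hence $\ell(p)\ge13/8>14/9$.

\smallskip\noindent\underline{(2) $0<\alpha<1$.}
The hyperedges $xy$ and $xyu$ together contribute $7(\delta_x-\delta_y)$ to $p$.
The contribution of $xu$ to $p(x)$ is positive, and that of $yuv$ to $p(y)$ is
non-positive. Hence $\ell(p)\ge7/9+7/8>14/9$.

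\smallskip\noindent\underline{(3) $\alpha=1$, $\beta>0$.}
Here $p(x)\ge6$ and $p(y)=-8$, so $\ell(p)\ge5/3>14/9$.

\smallskip\noindent\underline{(4) $\alpha=1$, $\beta=0$.}
The set $\calL f$ consists of the vectors $(6+\sigma,-7-\tau,2-\sigma,\tau-1)$
with $\sigma,\tau\in[0,1]$. Their squared norm
\[
 \frac{(6+\sigma)^2}{9}+\frac{(7+\tau)^2}{8}+\frac{(2-\sigma)^2}{4}+(1-\tau)^2
\]
is least at $\sigma=0$, $\tau=1/9$. Hence $\ell(p)=6/9+8/9=14/9$, and the claim
follows.
\end{example}

\section{More general settings}\label{sec:general}

Let $V$ and $E$ be finite sets with $|V|\ge2$, and let $w_e>0$ for $e\in E$. A
\emph{submodular transformation} \cite{Yo} is a family $(F_e)_{e\in E}$ of
submodular functions on $2^V$. We assume that it is non-negative and normalized,
that is, $F_e\ge0$ and $F_e(\emptyset)=F_e(V)=0$. The cut functions of directed
graphs and of directed hypergraphs are examples.

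As in \cite[Section~8]{IKTU}, degrees, adjacency and distance are defined by
treating as a hyperedge the support of each $F_e$, namely the set of $z\in V$
with $F_e(S\cup\{z\})\ne F_e(S)$ for some $S\subset V$. The Laplacian and the
curvatures are defined as in Section~\ref{sec:prelim}, with
\[
 B_e:=\Bigl\{\ttc\in\R^V\;;\;\sum_{z\in V}\ttc(z)=0,\
 \sum_{z\in S}\ttc(z)\le F_e(S)\text{ for all }S\subset V\Bigr\}.
\]

\begin{cor}
For a connected, non-negative, normalized submodular transformation and distinct
$x,y\in V$, the curvatures $\underline\kappa(x,y)$ and $\overline\kappa(x,y)$
are finite and equal.
\end{cor}

\begin{proof}
Sections~\ref{sec:prelim} and~\ref{sec:existence} use only that each $B_e$ is a
polytope which contains $0$ and is orthogonal to $D\mathbf 1$. The present $B_e$
is given by finitely many linear constraints, which imply
$-F_e(V\setminus\{z\})\le\ttc(z)\le F_e(\{z\})$. So it is a polytope. It
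contains $0$ because $F_e\ge0$, and $\la\ttc,D\mathbf 1\ra=\sum_z\ttc(z)=0$ for
$\ttc\in B_e$.
\end{proof}

\begin{rem}
The proof of Theorem~\ref{thm:main} is unchanged if $K$ is replaced by its face
$\{f\in K\;;\;\ell(f)=1\}$. It therefore also gives the existence of the
curvature associated with the weak Kantorovich difference of \cite{Ak}.
\end{rem}

\section{Concluding Remark}

Beyond the statement of Theorem~\ref{thm:main}, the method of \cite{IKTU} shows
that $\KD_\lambda(x,y)$ is a rational function of $\lambda$ for small
$\lambda>0$. Our argument never computes the resolvent, and it does not give
this additional information. Like the original proof, it needs $V$ to be finite:
we use this for the compactness of $K$ and in Lemma~\ref{lem:face}. We do not
know whether the lower and upper curvatures agree on infinite hypergraphs.

\end{document}
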